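\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of blow-up for generalized SQG]{A short proof of finite-time blow-up for the forced generalized SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'ordoba, Dom\'inguez, Lucas-Manch\'on and Mart\'inez-Zoroa showed that, for every $\gamma\in(0,1)$, the generalized surface quasi-geostrophic equation has a smooth, compactly supported solution that blows up in finite time under a force in $L^1_tH^{\kappa_0}_x$, with $\kappa_0$ above the well-posedness threshold $2+\gamma$. We give a short, self-contained proof of their theorem, including the stated ranges of exponents. We keep their cascade of sheared layers, but write each layer in the frame that transports it. In that frame the velocity of the layer is small, and the dynamics of the cascade reduces to one identity for $2\times2$ matrices. For each $0<\lambda\le\gamma/8$, the proof gives $\kappa_0=2+\gamma+\gamma\lambda/12$ and a solution that stays bounded in $H^{2+\gamma-\lambda}$.
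\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the forced generalized surface quasi-geostrophic (gSQG) equation in the plane,
\begin{equation}\label{eq:gsqg}
\partial_t\theta+v(\theta)\cdot\nabla\theta=F,\qquad v(\theta)=-\nabla^\perp\Lambda^{-1+\gamma}\theta,
\end{equation}
with $\Lambda=(-\Delta)^{1/2}$ and $\gamma\in(0,1)$. The values $\gamma=-1$ and $\gamma=0$ would give the Euler equation and the SQG equation studied in \cite{CMT}. In our range the velocity is an operator of positive order $\gamma$.

The equation is locally well posed in $H^\kappa$ when $\kappa>2+\gamma$ \cite{CCCGW,HKZ}, and this remains true for forces in $L^1_tH^\kappa_x$ \cite[Section 1.1.1]{CDLM}. For ill-posedness below that exponent, see \cite{CLM}. On the half-plane, singularities were found for patches by Kiselev, Ryzhik, Yao and Zlato\v{s} \cite{KRYZ}, and for smooth data by Zlato\v{s} \cite{Z}, in both cases for less singular velocities. On the whole plane, the first blow-up of finite-energy classical solutions with data and force in the well-posedness class was obtained by C\'ordoba, Dom\'inguez, Lucas-Manch\'on and Mart\'inez-Zoroa \cite{CDLM}. Our aim is to give a much shorter proof of their theorem.

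\subsection{Main result}

We prove the theorem with a free parameter $\lambda$.

\begin{theorem}\label{thm}
Let $\gamma\in(0,1)$ and $0<\lambda\le\gamma/8$, and set
\[
\kappa_0=2+\gamma+\frac{\gamma\lambda}{12}.
\]
There are functions $\theta,F:\R^2\times[0,1)\to\R$ such that:
\begin{enumerate}
\item $\theta,F\in C^\infty([0,T];C_c^\infty(\R^2))$ for all $T\in(0,1)$, and \eqref{eq:gsqg} holds at every point of $\R^2\times[0,1)$.
\item $F\in L^1([0,1];H^\kappa(\R^2))$ for all $\kappa\in[0,\kappa_0]$.
\item For all $\kappa\ge2+\gamma$,
\[
\lim_{T\nearrow1}\int_0^T\|\theta(\cdot,t)\|_{H^\kappa}\,dt=\infty.
\]
\item For all $\kappa\in[0,2+\gamma-\lambda]$,
\[
\sup_{0\le t<1}\|\theta(\cdot,t)\|_{H^\kappa}<\infty.
\]
\end{enumerate}
\end{theorem}

The value $\lambda=\frac{\gamma(1-\gamma)}{2(4+\gamma)}$ is smaller than $\gamma/8$, and it gives
\[
\kappa_0=2+\gamma+\frac{\gamma^2(1-\gamma)}{24(4+\gamma)}>2+\gamma+\frac{\gamma^2(1-\gamma)}{25(4+\gamma)}.
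\]
With this value, Theorem \ref{thm} contains all four assertions of \cite[Theorem 1]{CDLM}. The value $\lambda=\gamma/8$ shortens the range in (4) but gives $\kappa_0=2+\gamma+\gamma^2/96$. Thus the extra regularity of the force need not degenerate as $\gamma\to1$.

\subsection{Comparison with earlier constructions}

Cascades of layers were introduced by C\'ordoba and Mart\'inez-Zoroa for the forced Euler equations \cite{CMZ1}. They have since been applied to the porous media equation \cite{CMZ2,ABC,Zh} and the Boussinesq system \cite{CLSM}, among others. The papers \cite{CFM,LS} are introductions to the method. In particular, describing a layer by a deformation matrix is a known device \cite[Section 2.2]{LS}.

The blow-up mechanism below is the one discovered in \cite{CDLM}. From that paper we take the nested even bumps that are flat near the origin, their fast activation, their transport by the linearized velocity of the older layers, and the resulting splitting of the force. We also take from it the idea of correcting the self-interaction finitely many times, and the estimate of the kernel on a strip in Lemma \ref{lem:V}. No result of \cite{CDLM} is assumed. The proof is simpler for four reasons.

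First, the core of \cite{CDLM} (Lemmas 4--6 there) is the analysis of nonlinear equations for two angles and two frequencies per layer. It requires each layer to be aligned with the preceding one, and it tracks three velocity coefficients of three different sizes. We use no angles and no alignment. The identity \eqref{eq:identity} propagates a single bound on a matrix norm.

Second, we never compute the velocity of a layer asymptotically. The only lower bound we need is for the vorticity at the origin, and it holds because the bump is maximal there. This use of the pointwise formula for the fractional Laplacian is familiar from maximum principles \cite{CC,CV}. Since orders of magnitude suffice, all parameters of a layer can be explicit powers of its stretching factor. In \cite{CDLM} the frequencies are found by solving an implicit equation.

Third, in the moving frame all profiles live on the unit disc and have bounded derivatives. The corrections become ordinary Picard iterates, and the calculus of ``sequences of derivatives'' of \cite{CDLM} is not needed.

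Fourth, the blow-up is read off from the values of $\theta$ at two points.

\subsection{Organization of the paper}

Section \ref{sec:sketch} explains the idea informally and is not used later. Section \ref{sec:solution} builds the layers and shows that their stretching grows. Section \ref{sec:forces} estimates the force, and Section \ref{sec:result} concludes.

\subsection{Notation}

\begin{itemize}
\item We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants may depend on $\gamma$, $\lambda$, two fixed cutoffs $\phi$ and $\chi$, and the number of derivatives or of Picard iterations involved. They never depend on time, on the index of a layer, or on the large number $L_0$ that starts the construction.

\item $\B$ is the closed unit disc, $J$ is the rotation by $\pi/2$, and $\nabla^\perp=J\nabla$. For a vector field $u$ we set $(Du)_{ij}=\partial_ju_i$, so that $\curl u=(Du)_{21}-(Du)_{12}$. A dot is a time derivative.

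\item $|M|$ is the operator norm, and $\SL$ is the group of real $2\times2$ matrices of determinant one. Its elements satisfy $MJM^T=J$, that is, $M^{-1}=JM^TJ^{-1}$. Hence
\begin{equation}\label{eq:sl2}
|M^{-1}|=|M|\ge1,\qquad |M^{-1}-\widetilde M^{-1}|=|M-\widetilde M|\qquad(M,\widetilde M\in\SL).
\end{equation}
The ellipse $M\B$ has semi-axes $|M|$ and $1/|M|$.

\item We use three classical facts about $f\in C_c^\infty(\R^2)$. With positive constants $c_\gamma$ and $c'_\gamma$,
\begin{align}
\Lambda^{-1+\gamma}f(x)&=c_\gamma\int_{\R^2}\frac{f(x-z)}{|z|^{1+\gamma}}\,dz,\label{eq:riesz}\\
\Lambda^{1+\gamma}f(0)&=c'_\gamma\int_{\R^2}\frac{f(0)-f(z)}{|z|^{3+\gamma}}\,dz&&\text{if $f$ is even},\label{eq:fraclap}\\
|f(x)-f(0)|&\lesssim|x|^{1+\gamma}\|f\|_{H^{2+\gamma}}&&\text{if $f$ is even}.\label{eq:morrey}
\end{align}
For the first two, see \cite[Chapter V]{St} and \cite[Section 3]{DPV}. The third is the Sobolev embedding $H^{2+\gamma}(\R^2)\subset C^{1,\gamma}(\R^2)$, combined with $\nabla f(0)=0$.
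\end{itemize}

\section{Sketch of the proof}\label{sec:sketch}

Consider a bump $\phi$ at scale $1/N$, carried by an area-preserving linear flow $M(t)$:
\[
\vartheta(x,t)=\sigma N^{-1-\gamma}\phi(y),\qquad y=NM(t)^{-1}x.
\]
Creating it while $M$ is close to the identity costs about $\sigma N^{\kappa_0-2-\gamma}$ in $L^1_tH^{\kappa_0}_x$. Suppose that the flow then stretches it until $|M|\simeq L\gg1$.

In the variable $y$, the velocity of the stretched bump has size only $\sigma L^{\gamma-1}$. Call $S$ its gradient at the origin. In the variable $x$ that gradient is $G=MSM^{-1}$, of size $\omega=\sigma L^{1+\gamma}$. The next bump is carried by the flow obtained by adding $G$ to the generator of $M$. By variation of constants, this flow from time $s$ to time $t$ is
\[
M(t)R(t)M(s)^{-1},\qquad\text{where}\quad\dot R=SR,\quad R(s)=\Id.
\]
Although $G$ is large, $S$ is small, so $R$ is close to $\Id+\int_s^tS$. On a time interval of length $\tau$ so short that $M$ changes by $o(L)$, the new flow therefore grows linearly at rate $\omega$. It stretches the next bump by $\omega\tau=\sigma\tau L^{1+\gamma}$.

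We take $\sigma=L^{-\gamma/3}$ and $\tau=L^{-\gamma/6}$. A stretching factor $L$ then produces a stretching factor $L^{1+\gamma/2}$, and the process can be repeated. Taking for $N$ a high power of $L$ separates the scales, so that all other interactions between different bumps are negligible. The interaction of a bump with itself is not negligible. In the variable $y$, however, it carries the small factor $\sigma$, and $k$ Picard iterations reduce it to $O(\sigma^k)$.

\section{The solution}\label{sec:solution}

Let $X$ be the space of even smooth functions on $\R^2$ supported in $\B$. Fix $\phi\in X$ with $0\le\phi\le1$ and $\phi=1$ on $\frac12\B$. For $M\in\SL$ and $f\in X$, define
\[
V_Mf(y)=-c_\gamma\int_{\R^2}\frac{\nabla^\perp f(y-z)}{|Mz|^{1+\gamma}}\,dz.
\]
This is a smooth odd vector field. Lemma \ref{lem:velocity} will identify it as the velocity in the moving frame.

\begin{lemma}\label{lem:V}
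For all $m\ge0$, $M\in\SL$ and $f\in X$, we have $\|V_Mf\|_{C^m(\R^2)}\lesssim|M|^{\gamma-1}\|f\|_{C^{m+1}}$.
\end{lemma}

\begin{proof}
Derivatives fall on $f$. After the substitution $u=Mz$, it suffices to bound the integral of $|u|^{-1-\gamma}$ over a translate of $M\B$. Up to a rotation, this set lies in a strip $I\times\R$, where $I$ is an interval of length $2/|M|$. Since $0<\gamma<1$,
\[
\int_{I\times\R}\frac{du}{|u|^{1+\gamma}}=C\int_I\frac{du_1}{|u_1|^\gamma}\lesssim|M|^{\gamma-1}.\qedhere
\]
\end{proof}

The next lemma provides the profile of a layer. The function $h$ will switch the layer on.

\begin{lemma}\label{lem:picard}
Let $k\ge1$ be an integer, let $0<\sigma\le1$, and let $M:[0,1]\to\SL$ and $h:[0,1]\to[0,1]$ be smooth. There are $g,r\in C^\infty(\R^2\times[0,1])$, belonging to $X$ at each time, such that
\begin{equation}\label{eq:profile}
\partial_tg+\sigma V_Mg\cdot\nabla g=\dot h\phi+r,\qquad\|g-h\phi\|_{C^m}\lesssim\sigma,\qquad\|r\|_{C^m}\lesssim\sigma^k
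\end{equation}
for all $m\ge0$ and all times. The constants do not depend on $\sigma$, $M$ or $h$. Moreover, $g(\cdot,t)=h(t)$ on $\frac12\B$, and $g(\cdot,t)=r(\cdot,t)=0$ if $h$ vanishes on $[0,t]$.
\end{lemma}

\begin{proof}
The bilinear map $Q(f_1,f_2)=V_{M(t)}f_1\cdot\nabla f_2$ sends $X\times X$ to $X$. By Lemma \ref{lem:V} and $|M|\ge1$,
\[
\|Q(f_1,f_2)\|_{C^m}\lesssim\|f_1\|_{C^{m+1}}\|f_2\|_{C^{m+1}}.
\]
Define
\[
g^0=0,\qquad g^{i+1}(t)=h(t)\phi-\sigma\int_0^tQ(g^i,g^i)\,ds,
\]
so that $g^1=h\phi$. The iterates are smooth in $(y,t)$, because each time derivative of the kernel $|M(t)z|^{-1-\gamma}$ is $O(|z|^{-1-\gamma})$ and so is locally integrable. For $i\ge1$ we have $g^{i+1}-g^i=-\int_0^tr^i\,ds$, where
\[
r^i=\sigma Q(g^i,g^i)-\sigma Q(g^{i-1},g^{i-1})=\sigma Q(g^i-g^{i-1},g^i)+\sigma Q(g^{i-1},g^i-g^{i-1}).
\]
Induction on $i\ge1$, for all $m$ at once, gives
\[
\|g^i\|_{C^m}\lesssim1,\qquad\|g^i-g^{i-1}\|_{C^m}\lesssim\sigma^{i-1},\qquad\|r^i\|_{C^m}\lesssim\sigma^i.
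\]
Then $g=g^k$ and $r=r^k$ satisfy \eqref{eq:profile}. The last assertions pass from each iterate to the next, because $Q(f,f)$ vanishes wherever $\nabla f$ does.
\end{proof}

\subsection{Velocity generated by the layers}

\begin{lemma}\label{lem:velocity}
Let $M\in\SL$, $N,\sigma>0$ and $f\in X$. Set $a=\sigma N^{-1-\gamma}$, $y=NM^{-1}x$ and $\vartheta(x)=af(y)$. Then
\begin{equation}\label{eq:frame}
v(\vartheta)(x)=\sigma N^{-1}M\,(V_Mf)(y),\qquad v(\vartheta)\cdot\nabla\vartheta=a\sigma\,(V_Mf\cdot\nabla f)(y).
\end{equation}
Moreover, with $G=Dv(\vartheta)(0)$, there are constants $c,C>0$ such that
\begin{align}
\|D^mv(\vartheta)\|_{L^\infty}&\lesssim\sigma|M|^{1+\gamma}(N|M|)^{m-1}\|f\|_{C^{m+1}}\qquad(m\ge1),\label{eq:upper}\\
|M^{-1}GM|&\lesssim\sigma|M|^{\gamma-1}\|f\|_{C^2},\label{eq:small}\\
G_{21}-G_{12}&\ge\sigma|M|^{1+\gamma}\big(c-C\|f-\phi\|_{C^2}\big).\label{eq:lower}
\end{align}
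\end{lemma}

\begin{proof}
We have $\nabla\vartheta(x)=aNM^{-T}\nabla f(y)$. Since $JM^{-T}=MJ$, also $\nabla^\perp\vartheta(x)=aNM\nabla^\perp f(y)$. Apply \eqref{eq:riesz} to this function and replace the variable of integration $z$ by $Mz/N$. This gives \eqref{eq:frame}. In particular $M^{-1}GM=\sigma D(V_Mf)(0)$. Now \eqref{eq:upper} and \eqref{eq:small} follow from Lemma \ref{lem:V} and \eqref{eq:sl2}.

By linearity and \eqref{eq:upper} with $m=1$, it is enough to prove \eqref{eq:lower} for $f=\phi$. In that case $\vartheta\le\vartheta(0)=a$ everywhere, and $\vartheta$ vanishes outside a strip $|z\cdot e|\le(N|M|)^{-1}$, where $e$ is a unit vector. By \eqref{eq:fraclap},
\[
G_{21}-G_{12}=\curl v(\vartheta)(0)=\Lambda^{1+\gamma}\vartheta(0)\ge c'_\gamma a\int_{|z\cdot e|>(N|M|)^{-1}}\frac{dz}{|z|^{3+\gamma}}=c\,a(N|M|)^{1+\gamma}.\qedhere
\]
\end{proof}

\subsection{Dynamics of the layers}

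Adding a layer changes the generator of the linear flow from $A$ to $A+G$. If $G$ is small in the old frame, the derivative of the new flow is $G$ plus a controlled error.

\begin{lemma}\label{lem:matrix}
Let $I$ be an interval of length $\tau$, and let $M,P:I\to\SL$ be smooth solutions of
\[
\dot M=AM,\qquad\dot P=(A+G)P.
\]
Put $S=M^{-1}GM$. Assume that, for all $s,t\in I$,
\[
|M(t)|\le2L,\qquad|\dot M(t)|\le\Gamma,\qquad|\dot M(t)M(s)^{-1}|\le\Gamma,\qquad|S(t)|\le\varepsilon\le1/\tau.
\]
Then, for all $s,t\in I$,
\[
|\dot P(t)P(s)^{-1}-G(t)|\le\Gamma+8\varepsilon\tau L(\Gamma+\varepsilon L).
\]
\end{lemma}

\begin{proof}
Fix $s$ and define $R$ by $P(t)P(s)^{-1}=M(t)R(t)M(s)^{-1}$. Then $R(s)=\Id$ and $\dot R=SR$, so $|R-\Id|\le e^{\varepsilon\tau}-1\le2\varepsilon\tau$. Differentiating, and omitting the argument $t$, we get $\dot PP(s)^{-1}=(\dot M+MS)RM(s)^{-1}$. Subtracting $G=MSM^{-1}$ gives
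\begin{equation}\label{eq:identity}
\dot PP(s)^{-1}-G=\dot MM(s)^{-1}+(\dot M+MS)(R-\Id)M(s)^{-1}+MS\big(M(s)^{-1}-M^{-1}\big).
\end{equation}
By \eqref{eq:sl2}, the three terms have norm at most $\Gamma$, $(\Gamma+2L\varepsilon)\cdot2\varepsilon\tau\cdot2L$ and $2L\varepsilon\cdot\Gamma\tau$, respectively.
\end{proof}

\subsection{Construction of the solution}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and let $k=\lceil12/\gamma\rceil$. The first layer is born stretched: for a large number $L_0$, we set
\[
t_0=0,\qquad M_0(t)\equiv\operatorname{diag}(L_0,L_0^{-1}),\qquad A_0=0.
\]
Suppose that we have $t_n\in[0,1)$, a smooth trace-free matrix $A_n(t)$, and a solution $M_n:[0,1]\to\SL$ of $\dot M_n=A_nM_n$. Define
\begin{equation}\label{eq:parameters}
L_n=|M_n(1)|,\qquad N_n=L_n^{3/\lambda},\qquad\sigma_n=L_n^{-\gamma/3},\qquad t_{n+1}=1-L_n^{-\gamma/6}.
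\end{equation}
The amplitude, the final frequency and the shear rate of the layer will be
\[
a_n=\sigma_nN_n^{-1-\gamma},\qquad K_n=N_nL_n,\qquad\omega_n=a_nK_n^{1+\gamma}=L_n^{1+2\gamma/3}.
\]
Let $g_n,r_n$ be given by Lemma \ref{lem:picard} for $\sigma_n$, $M_n$ and $h_n(t)=\chi(L_n^2(t-t_n))$. The $n$-th layer and its velocity gradient at the origin are
\begin{equation}\label{eq:layer}
\theta_n(x,t)=a_n\,g_n\big(N_nM_n(t)^{-1}x,t\big),\qquad G_n(t)=Dv(\theta_n)(0,t).
\end{equation}
The function $\theta_n$ is even in $x$, smooth on $\R^2\times[0,1]$, and zero for $t\le t_n$. Finally, set $A_{n+1}=A_n+G_n$ and solve the linear equation
\[
\dot M_{n+1}=A_{n+1}M_{n+1}\quad\text{on }[0,1],\qquad M_{n+1}(t_{n+1})=\Id.
\]
Since $v(\theta_n)$ is divergence free, $A_{n+1}$ is trace free and $M_{n+1}$ takes values in $\SL$. This defines all the layers. We now show that their stretching grows.

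\begin{lemma}\label{lem:growth}
There is a constant $C_0\ge1$ such that, if $L_0$ is large enough, then for all $n\ge0$
\begin{gather}
L_{n+1}\simeq L_n^{1+\gamma/2},\qquad L_{n+1}\ge2L_n,\qquad t_{n+1}\ge t_n+L_n^{-2},\label{eq:growth}\\
|M_n|\le C_0L_n\ \text{ and }\ |\dot M_n|\le L_n^2\quad\text{on }[t_n,1],\qquad|M_n|\ge L_n/2\quad\text{on }[t_{n+1},1].\label{eq:Mbounds}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma_n=L_n^{1+\gamma/6}/\log L_n$. We prove by induction that
\begin{equation}\tag{$H_n$}
L_n\ge L_0,\qquad t_{n+1}\ge t_n+L_n^{-2},\qquad|\dot M_n(t)M_n(s)^{-1}|\le\Gamma_n\quad\text{for }s,t\in[t_n,1],
\end{equation}
and obtain the other claims along the way. This statement contains no unspecified constant, so the constants below do not accumulate with $n$. Since $\dot M_0=0$, $(H_0)$ holds for large $L_0$.

Assume $(H_n)$, and drop the index $n$ from $L,\Gamma,\omega,M,G$. Let $P=M_{n+1}$ and $I=[t_{n+1},1]$, an interval of length $\tau=L^{-\gamma/6}$.

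\emph{Step 1: the velocity of $\theta_n$.} We have $|\dot M|\le\Gamma\le L^2$ on $[t_n,1]$. This is trivial for $n=0$, and for $n\ge1$ it is $(H_n)$ with $s=t_n$. Since $\Gamma\tau=L/\log L$ and $|M(1)|=L$, it follows that $L/2\le|M|\le2L$ on $I$. Also $h_n=1$ on $I$, so there $\|g_n-\phi\|_{C^2}\lesssim\sigma_n\le L_0^{-\gamma/3}$. For large $L_0$, Lemma \ref{lem:velocity} gives
\begin{equation}\label{eq:G}
|G|\lesssim\omega,\qquad G_{21}-G_{12}\gtrsim\omega,\qquad|M^{-1}GM|\le\varepsilon:=C\omega L^{-2}\qquad\text{on }I.
\end{equation}

\emph{Step 2: the new flow.} Since $\varepsilon\lesssim L^{-1/3}$, Lemma \ref{lem:matrix} applies. We have $\Gamma\le\omega/\log L$, $\varepsilon\tau L\Gamma\lesssim\omega/\log L$ and $\varepsilon^2\tau L^2\lesssim\omega L^{-1/3}$. Therefore
\[
|\dot P(t)P(s)^{-1}-G(t)|\lesssim\frac{\omega}{\log L}\qquad(s,t\in I).
\]
Combine this with \eqref{eq:G}, and recall that $P(t_{n+1})=\Id$. For large $L_0$ we obtain
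\begin{equation}\label{eq:P}
|\dot P(t)P(s)^{-1}|\lesssim\omega,\qquad|\dot P(t)|\lesssim\omega,\qquad\dot P_{21}(t)-\dot P_{12}(t)\gtrsim\omega\qquad(s,t\in I).
\end{equation}
Integrate the last two inequalities from $t_{n+1}$. As $\omega\tau=L^{1+\gamma/2}\ge1$,
\[
L^{1+\gamma/2}\lesssim P_{21}(1)-P_{12}(1)\le2L_{n+1}\le2\sup_I|P|\lesssim L^{1+\gamma/2}.
\]
Thus $L_{n+1}\simeq L^{1+\gamma/2}$, and so $L_{n+1}\ge2L$ for large $L_0$. We also get $|M_{n+1}|\le C_0L_{n+1}$ on $I$. The corresponding bound for $M_0$ is trivial.

\emph{Step 3: closing the induction.} Since $\omega\simeq L_{n+1}L^{\gamma/6}$,
\[
\frac{\omega}{\Gamma_{n+1}}\simeq\Big(\frac{L}{L_{n+1}}\Big)^{\gamma/6}\log L_{n+1}\lesssim L^{-\gamma^2/12}\log L.
\]
The right side tends to zero as $L_0\to\infty$, uniformly for $L\ge L_0$. So the first bound in \eqref{eq:P} implies the last bound in $(H_{n+1})$. For the same reason $L^{-\gamma/6}\ge2L_{n+1}^{-\gamma/6}$, whence $t_{n+2}-t_{n+1}\ge L_{n+1}^{-\gamma/6}\ge L_{n+1}^{-2}$. This proves $(H_{n+1})$.
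\end{proof}

We record three consequences. First, \eqref{eq:profile}, \eqref{eq:upper} and \eqref{eq:Mbounds} give, for $t\in[t_n,1]$ and $m\ge0$,
\begin{equation}\label{eq:derivatives}
\|D^m\theta_n\|_{L^\infty}\lesssim a_nK_n^m,\qquad\|D^{m+1}v(\theta_n)\|_{L^\infty}\lesssim\omega_nK_n^m.
\end{equation}

Second, the scales are separated. Put $p=3/\lambda$, so that $p\gamma\ge24$. By \eqref{eq:growth},
\[
\frac{K_{n-1}}{N_n}=\frac{L_{n-1}^{p+1}}{L_n^p}\simeq L_n^{-\frac{p\gamma-2}{2+\gamma}},\qquad\omega_{n-1}\simeq L_nL_{n-1}^{\gamma/6}.
\]
Since $K_j$ and $\omega_j$ increase with $j$, it follows that
\begin{equation}\label{eq:separation}
K_j/N_n\lesssim L_n^{-22/3},\qquad\omega_j\lesssim L_n^{7/6}\qquad(j<n).
\end{equation}

Third, each layer sits in the flat part of all the older ones. The function $\theta_n(\cdot,t)$ is supported in the ellipse $E_n(t)=N_n^{-1}M_n(t)\B$, which has area $\pi N_n^{-2}$. Let
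\[
\rho_n=C_0L_n/N_n,\qquad d_n=(2C_0K_n)^{-1}.
\]
For $j<n$ we have $\rho_n/d_j\lesssim L_n^{-19/3}$ by \eqref{eq:separation}. We now fix $L_0$ so large that Lemma \ref{lem:growth} holds and this ratio is at most $1/2$. Then, for $t\in[t_n,1]$,
\begin{equation}\label{eq:nested}
E_n(t)\subset\rho_n\B,\qquad\theta_n(\cdot,t)=a_nh_n(t)\ \text{ on }d_n\B,\qquad\rho_n\le d_j/2\quad(j<n).
\end{equation}

\section{Control of the forces}\label{sec:forces}

Let $w_j=v(\theta_j)-G_jx$, so that $\sum_{j<n}v(\theta_j)=A_nx+\sum_{j<n}w_j$. Adding $\theta_n$ to $\theta_0+\dots+\theta_{n-1}$ changes the left side of \eqref{eq:gsqg} by
\begin{equation}\label{eq:Fn}
F_n=U_n+\sum_{j<n}\big(w_j\cdot\nabla\theta_n+v(\theta_n)\cdot\nabla\theta_j\big),\qquad U_n=\partial_t\theta_n+\big(A_nx+v(\theta_n)\big)\cdot\nabla\theta_n.
\end{equation}
All these terms vanish for $t\le t_n$. We estimate them by the following rule.

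\begin{lemma}\label{lem:sobolev}
Let $\ell\ge1$ and $W\ge0$. Suppose that $f$ is smooth, is supported in $E_n(t)$, and satisfies $\|D^mf\|_{L^\infty}\lesssim Wa_n(N_n\ell)^m$ for $0\le m\le4$. Then
\begin{equation}\label{eq:sobolev}
\|f\|_{H^\kappa}\lesssim W\sigma_nN_n^{\kappa-2-\gamma}\ell^\kappa\qquad(0\le\kappa\le4).
\end{equation}
In particular, $\|f\|_{H^{\kappa_0}}\lesssim WL_n^{-\gamma/12}$ if $\ell=1$, and $\|f\|_{H^{\kappa_0}}\lesssim WL_n^3$ if $\ell=L_n$.
\end{lemma}

\begin{proof}
The area of $E_n(t)$ gives $\|f\|_{H^\kappa}\lesssim Wa_nN_n^{-1}(N_n\ell)^\kappa$ for $\kappa=0$ and $\kappa=4$. Interpolation gives the same for intermediate $\kappa$, which is \eqref{eq:sobolev}. For the last claims, note that $\sigma_nN_n^{\kappa_0-2-\gamma}=L_n^{-\gamma/3+\gamma/4}=L_n^{-\gamma/12}$ and that $\kappa_0-\gamma/12\le3$.
\end{proof}

We begin with the cost of creating a layer and with what remains of its self-interaction.

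\begin{lemma}\label{lem:self}
For $n\ge1$, we have $\int_0^1\|U_n\|_{H^{\kappa_0}}\,dt\lesssim L_n^{-\gamma/12}$.
\end{lemma}

\begin{proof}
The variable $y=N_nM_n(t)^{-1}x$ satisfies $(\partial_t+A_nx\cdot\nabla)y=0$. By \eqref{eq:frame} and \eqref{eq:profile},
\[
U_n=a_n\big(\partial_tg_n+\sigma_nV_{M_n}g_n\cdot\nabla g_n\big)(y,t)=a_n\dot h_n(t)\phi(y)+a_nr_n(y,t).
\]
The function $\dot h_n$ is nonnegative, has integral one, and is supported in $[t_n,t_n+L_n^{-2}]$. On that interval $|M_n|\le2$, by \eqref{eq:Mbounds} and $M_n(t_n)=\Id$. Lemma \ref{lem:sobolev} with $\ell=1$ and $W=\dot h_n(t)$ shows that the first term contributes $O(L_n^{-\gamma/12})$. For the second term take $\ell=L_n$ and $W=\sigma_n^k\le L_n^{-4}$. Its contribution is $O(L_n^{-1})$.
\end{proof}

It remains to treat the interactions between different layers.

\begin{lemma}\label{lem:cross}
For $j<n$ and $t\in[t_n,1]$,
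\[
\|w_j\cdot\nabla\theta_n\|_{H^{\kappa_0}}+\|v(\theta_n)\cdot\nabla\theta_j\|_{H^{\kappa_0}}\lesssim L_n^{-1/6}.
\]
\end{lemma}

\begin{proof}
The first product is supported in $E_n(t)\subset\rho_n\B$. Since $v(\theta_j)$ is odd, $w_j$ and $Dw_j$ vanish at the origin. Also $K_j\le1/\rho_n\le K_n$. Taylor's formula and \eqref{eq:derivatives} give, on $\rho_n\B$,
\[
|D^mw_j|\lesssim\omega_jK_j\rho_n^{2-m}\le\omega_jK_j\rho_n^2K_n^m\qquad(0\le m\le4).
\]
By the Leibniz rule and \eqref{eq:separation}, Lemma \ref{lem:sobolev} applies with $\ell=L_n$ and
\[
W=\omega_jK_j\rho_n^2K_n\simeq\omega_jL_n^3\,\frac{K_j}{N_n}\lesssim L_n^{\frac76+3-\frac{22}3}=L_n^{-3-\frac16}.
\]
This proves the first bound.

By \eqref{eq:nested}, the second product is supported in $E_j(t)\cap\{|x|\ge d_j\}$. This set is at distance at least $d_j/2\simeq1/K_j$ from the support of $\theta_n$. There we may differentiate the kernel in \eqref{eq:riesz}, and we obtain
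\[
|D^mv(\theta_n)|\lesssim\|\theta_n\|_{L^1}K_j^{2+\gamma+m}\lesssim N_n^{-3-\gamma}K_j^{2+\gamma+m}\qquad(0\le m\le4).
\]
So Lemma \ref{lem:sobolev} applies to the layer $j$, with $\ell=L_j$ and $W=(K_j/N_n)^{3+\gamma}\lesssim L_n^{-22}$. The second norm is therefore $O(L_n^{-22}L_j^3)=O(L_n^{-19})$.
\end{proof}

\section{The result}\label{sec:result}

\begin{proof}[Proof of Theorem \ref{thm}]
With $\theta_n$ and $F_n$ as in \eqref{eq:layer} and \eqref{eq:Fn}, define on $\R^2\times[0,1)$
\[
\theta=\sum_{n\ge0}\theta_n,\qquad F=\sum_{n\ge0}F_n.
\]
By Lemma \ref{lem:growth}, $L_n\ge2^n$ and $t_n\nearrow1$.

\smallskip
\noindent(1) \textbf{Smoothness and the equation.} On $[0,T]$ with $T<1$, both sums are finite. Their terms are smooth in $(x,t)$ and supported in the fixed disc $\rho_0\B$. Summing \eqref{eq:Fn} over $n$ gives \eqref{eq:gsqg}.

\smallskip
\noindent(2) \textbf{Regularity of the force.} The term $F_0$ is smooth and compactly supported on $\R^2\times[0,1]$, so it belongs to $L^1([0,1];H^{\kappa_0})$. By Lemmas \ref{lem:self} and \ref{lem:cross},
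\[
\sum_{n\ge1}\int_0^1\|F_n\|_{H^{\kappa_0}}\,dt\lesssim\sum_{n\ge1}\big(L_n^{-\gamma/12}+nL_n^{-1/6}\big)<\infty.
\]

\smallskip
\noindent(3) \textbf{Blow-up.} Fix $n$ and $t\in[t_{n+1},1)$. Let $x$ be an endpoint of the minor axis of $E_n(t)$. By \eqref{eq:Mbounds},
\[
2d_n\le|x|=\frac1{N_n|M_n(t)|}\le\frac2{K_n}.
\]
We compare the values of each layer at $0$ and at $x$, using \eqref{eq:nested}. For $j<n$ the two values agree, since $x\in E_n(t)\subset d_j\B$. For $j=n$ they are $a_n$ and $0$. For $j>n$, either $t\le t_j$ or $\theta_j(\cdot,t)$ is supported in $\frac12d_n\B$, and in both cases $\theta_j(x,t)=0\le\theta_j(0,t)$. Hence $\theta(0,t)-\theta(x,t)\ge a_n$, and \eqref{eq:morrey} yields
\[
\|\theta(\cdot,t)\|_{H^{2+\gamma}}\gtrsim a_nK_n^{1+\gamma}=\omega_n\qquad(t_{n+1}\le t<1).
\]
Consequently, for every $\kappa\ge2+\gamma$,
\[
\lim_{T\nearrow1}\int_0^T\|\theta(\cdot,t)\|_{H^\kappa}\,dt\gtrsim\omega_n(1-t_{n+1})=L_n^{1+\gamma/2}.
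\]
Since $n$ is arbitrary, the limit is infinite.

\smallskip
\noindent(4) \textbf{Uniform bounds below the threshold.} It suffices to take $\kappa=2+\gamma-\lambda$. By \eqref{eq:derivatives}, we may apply \eqref{eq:sobolev} to $\theta_n$ with $W=1$ and $\ell=L_n$. Since $N_n^{-\lambda}=L_n^{-3}$ and $\kappa<3$,
\[
\sup_{0\le t<1}\|\theta(\cdot,t)\|_{H^\kappa}\lesssim\sum_{n\ge0}\sigma_nN_n^{-\lambda}L_n^\kappa\le\sum_{n\ge0}L_n^{-\gamma/3}<\infty.\qedhere
\]
\end{proof}

\end{document}
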